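\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Ramsey Hosts for Countable Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{induced Ramsey theorem, countable hypergraphs, Erd\H{o}s-Rado Theorem, cardinal arithmetic}
\subjclass[2020]{03E02, 05C55, 05C63, 05C65}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal, and P\'osa proved the induced Ramsey theorem for countable graphs. We prove it for all countable $r$-uniform hypergraphs, assuming that some infinite $\kappa=\kappa^{\aleph_0}$ satisfies $2^\kappa\geq\kappa^{+(2r-2)}$. For triple systems, $2^{\aleph_0}\geq\aleph_4$ is also enough. We do not settle whether ZFC alone suffices.
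\end{abstract}

\maketitle

\section{Introduction}

This paper is about how far the induced Ramsey theorem extends into the infinite. An \emph{$r$-graph} is a set of vertices together with a family of $r$-element subsets, called edges. For $r$-graphs $G$ and $H$, the relation
$$G\rightarrowtail (H)^r_k$$
says that, however the edges of $G$ are colored with $k$ colors, some induced copy of $H$ has all of its edges in one color. We call such a $G$ a \emph{host} for $H$.

When $H$ and $k$ are finite, there is always a finite host. This is due to Deuber \cite{deuber}, Erd\H{o}s, Hajnal, and P\'osa \cite{ehp}, and R\"odl \cite{rodl} for graphs, and to Ne\v{s}et\v{r}il and R\"odl \cite{nr} and Abramson and Harrington \cite{ah} for every $r$. For graphs, one can go a step further.

\begin{fact}[Erd\H{o}s-Hajnal-P\'osa \cite{ehp}]\label{ehp-fact}
For every countable graph $H$ and every finite $k$, there is a graph $G$ such that $G\rightarrowtail(H)^2_k$.
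\end{fact}

In another direction, Hajnal \cite{hajnal91} proved that finite graphs have hosts for infinitely many colors. Once $H$ is uncountable, the axioms no longer decide the matter.

\begin{fact}\label{indep-fact}\
\begin{enumerate}
\item {\rm (Hajnal-Komj\'ath \cite{hk})} It is consistent that some graph of size $\aleph_1$ has no host for two colors.
\item {\rm (Shelah \cite{sh289})} It is consistent that every $r$-graph has a host for every number of colors.
\end{enumerate}
\end{fact}

Between these results lies the hypergraph version of Fact \ref{ehp-fact}.

\begin{question}\label{main-q}
Let $r\geq 3$. Does every countable $r$-graph have a host for finitely many colors?
\end{question}

To our knowledge, the best published result on this question is Shelah's consistency theorem, in which the hosts are added by forcing. We show that a positive answer follows from a single instance of cardinal arithmetic, at any cardinal and in any model. The host that we obtain works for all countable $H$ at once, and it allows the non-edges to be colored too.

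\begin{theorem}\label{main-thm}
Let $2\leq r<\omega$ and let $\kappa$ be an infinite cardinal with
$$2^\kappa\geq\kappa^{+(2r-2)}$$
Suppose that $\kappa^{\aleph_0}=\kappa$ or that $r=3$. Then there is an $r$-graph $G$, on a well-ordered set of size less than $\beth_\omega(\kappa)$, with the following property. For every $r$-graph $H$ on $\omega$ and every coloring of all $r$-element subsets of $G$ with finitely many colors, there is an increasing embedding of $H$ onto an induced subhypergraph of $G$ in which all edges have one color and all non-edges have one color.
\end{theorem}

\begin{corollary}\label{main-cor}\
\begin{enumerate}
\item If $2^{\aleph_0}\geq\aleph_4$, then every countable $3$-graph has a host for every finite number of colors.
\item If even one countable $r$-graph has no host for some finite number of colors, then $2^\kappa<\kappa^{+(2r-2)}$ for every infinite $\kappa$ with $\kappa^{\aleph_0}=\kappa$.
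\end{enumerate}
\end{corollary}

This falls short of an answer to Question \ref{main-q} in ZFC. In particular, Theorem \ref{main-thm} says nothing under GCH. On the other hand, countability is the exact limit of what its hypothesis gives: by Corollary \ref{sharp-cor}, the hypothesis can hold for every $r$ while a graph of size $\aleph_1$ has no host.

The proof has two parts. The first is a ZFC reduction to colorings of a special shape, which we call \emph{triangular}. Each vertex carries $r$ coordinates, and the later a vertex stands in an $r$-tuple, the fewer of its coordinates the coloring can see. This reduction combines the elementary submodel proof of the Erd\H{o}s-Rado Theorem (see Baumgartner, Hajnal, and Todor\v{c}evi\'c \cite{bht}) with Todor\v{c}evi\'c's square bracket theorem \cite{tod}.

The second part handles triangular colorings. We replace the vertices that have not yet been chosen by limits taken in a Cohen algebra, so that every color depends on only countably many Cohen coordinates. The free set theorem then keeps these coordinates apart from the ones that determine the edges. Deciding colors by Cohen conditions with suitably separated supports is an idea from Harrington's proof of the Halpern-L\"auchli Theorem (see \cite{tf}) and from Shelah's proof of Fact \ref{indep-fact}.(2). Here the Boolean values come from Sikorski's extension theorem, and we never leave the ground model.

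\subsection{Outline}

Section \ref{prelim-sec} states the classical results that we use. Section \ref{tri-sec} reduces arbitrary colorings to triangular ones. Section \ref{main-sec} introduces the Boolean-valued limits and proves Theorem \ref{main-thm} when $\kappa^{\aleph_0}=\kappa$. Section \ref{further-sec} proves the remaining case $r=3$, shows that the theorem does not extend to uncountable graphs, and records two questions.

\subsection{Conventions}

Two pieces of notation are in force throughout.
\begin{itemize}
\item We put $m=r-1$, and we number the entries of an increasing $r$-tuple \emph{from the end}. A typical tuple is $n_m<\dots<n_1<n_0$.
\item We identify an $r$-graph $H$ on $\omega$ with its characteristic function. So $H(n_m,\dots,n_0)$ is $1$ for an edge and $0$ for a non-edge.
\end{itemize}

\section{Preliminaries}\label{prelim-sec}

\subsection{Infinite combinatorics}

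\begin{fact}[Erd\H{o}s-Rado \cite{er}]\label{er-fact}
For infinite $\tau$ and $1\leq n<\omega$, we have $\beth_{n-1}(\tau)^+\to(\tau^+)^n_\tau$.
\end{fact}

\begin{fact}[Todor\v{c}evi\'c \cite{tod}]\label{tod-fact}
If $\mu$ is regular and uncountable, then there is $d:[\mu^+]^2\to\mu^+$ that takes every value on the pairs from each unbounded subset of $\mu^+$.
\end{fact}

\begin{fact}[Hajnal \cite{hajnal61}]\label{free-fact}
Let $\mu<\lambda$ be infinite cardinals, let $|R|=\lambda$, and let $f$ assign to each $\xi\in R$ a set of size less than $\mu$. Then there is $R'\subseteq R$ of size $\lambda$ that is \emph{free for $f$}, meaning that $\xi'\notin f(\xi)$ for all distinct $\xi,\xi'\in R'$.
\end{fact}

\begin{fact}[Hausdorff \cite{hausdorff}]\label{ind-fact}
Every infinite $\kappa$ has a family of $2^\kappa$ subsets that is \emph{independent}: whenever $A_1,\dots,A_a,B_1,\dots,B_b$ are distinct members, some element of $\kappa$ lies in every $A_i$ and in no $B_j$.
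\end{fact}

We also use Hausdorff's formula $(\lambda^+)^\nu=\lambda^\nu\cdot\lambda^+$.

\subsection{Cohen algebras}

\begin{fact}[Sikorski \cite{sikorski}]\label{sik-fact}
A homomorphism from a subalgebra of a Boolean algebra $\mathbb{A}$ into a complete Boolean algebra extends to a homomorphism on all of $\mathbb{A}$.
\end{fact}

Homomorphisms are only required to preserve the finitary operations.

Fix a set $\Lambda$, and let $\bB$ be the complete Boolean algebra of regular open subsets of the product space $2^\Lambda$. A \emph{condition} is a finite partial function $p$ from $\Lambda$ to $2$, and $[p]\in\bB$ is the set of its total extensions. For $b\in\bB$, $\alpha\in\Lambda$, and $\epsilon<2$, let $b|_{\alpha=\epsilon}$ be the set of points that belong to $b$ after their value at $\alpha$ is reset to $\epsilon$. The map $b\mapsto b|_{\alpha=\epsilon}$ is a homomorphism from $\bB$ to itself, and
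$$b|_{\alpha=\epsilon}\wedge[\alpha\mapsto\epsilon]\leq b$$

\begin{defin}
The \emph{support} $\supp(b)$ of $b\in\bB$ is the set of $\alpha\in\Lambda$ such that $b$ is moved by the automorphism that flips the coordinate $\alpha$.
\end{defin}

\begin{lemma}\label{supp-lem}\
\begin{enumerate}
\item Every support is countable.
\item The support of a meet or a join, finite or infinite, is contained in the union of the supports of its terms. Also, $\alpha\notin\supp(b|_{\alpha=\epsilon})$.
\item\label{supp-cond} If $b\neq0$ and $\Lambda_0\subseteq\Lambda$ is finite and disjoint from $\supp(b)$, then there is a condition $p$ with $[p]\leq b$ and $\dom(p)\cap\Lambda_0=\emptyset$.
\end{enumerate}
\end{lemma}

{\bf Proof:} By the countable chain condition, $b$ is the join of countably many elements $[p]$. It is fixed by flipping any coordinate outside their domains, which gives (1). Item (2) is immediate from the definitions. For (3), take any condition $q$ with $[q]\leq b$. Flipping coordinates in $\Lambda_0$ keeps $[q]$ below $b$, so the restriction of $q$ to $\dom(q)\setminus\Lambda_0$ works.\hfill\dag\\

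\section{Triangular Colorings}\label{tri-sec}

This section needs no assumption on cardinal arithmetic.

\begin{defin}\label{tri-def}
Let $Y_0,\dots,Y_m$ be nonempty sets.
\begin{enumerate}
\item For $t\leq m$, set $Z_t=Y_0\times\dots\times Y_t$. We write $z(u)$ for the coordinate of $z$ in $Y_u$, and $z^{\leq t}$ for the projection of $z\in Z_m$ to $Z_t$.
\item A \emph{triangular coloring} is a function with domain $Z_m\times Z_{m-1}\times\dots\times Z_0$.
\item Given a sequence $\bz=\seq{z_n:n<\omega}$ from $Z_m$ and indices $n_m<\dots<n_t$, set
$$\bz[n_m,\dots,n_t]=\left(z_{n_m}^{\leq m},\dots,z_{n_t}^{\leq t}\right)$$
\end{enumerate}
\end{defin}

The following lemma attaches to each vertex a value $w$ of our choosing. The value can be read off with the help of any later vertex, but it has no effect on the color of a tuple in which the vertex comes last.

\begin{lemma}\label{step-lem}
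Let $2\leq n<\omega$, let $\tau$ be infinite, and let $W$ and $C$ be nonempty sets of size at most $\tau$. There are a cardinal $\theta<\beth_\omega(\tau)$ and a function $d:\theta\times\theta\to W$ with the following property. For every $c:\theta^n\to C$, there are $c':W^{n-1}\to C$ and ordinals $x_{i,w}<\theta$, for $i<\omega$ and $w\in W$, such that
\begin{enumerate}
\item if $i<j$, then $x_{i,w}<x_{j,w'}$ and $d(x_{i,w},x_{j,w'})=w$; and
\item if $i_1<\dots<i_n$, then $c(x_{i_1,w_1},\dots,x_{i_n,w_n})=c'(w_1,\dots,w_{n-1})$.
\end{enumerate}
\end{lemma}

{\bf Proof:} We may assume that $W,C\subseteq\tau$. Set $\nu=\beth_{n-1}(\tau)^+$, $\mu=(2^\nu)^+$, and $\theta=\mu^+$. Then $\mu$ is regular and $\mu^\nu=\mu$. By Fact \ref{tod-fact}, there is $d:\theta\times\theta\to W$ that takes every value on the increasing pairs from each unbounded subset of $\theta$.

Let $c$ be given. For a large regular $\chi$, take $M\prec H(\chi)$ of size $\mu$ that is closed under $\nu$-sequences and has $\mu\cup\{\mu,c,d\}\subseteq M$. Then $\delta=M\cap\theta$ is an ordinal below $\theta$.\\

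{\bf Claim:} If $E\in M$, $\delta\in E\subseteq\theta$, and $w\in W$, then $d(x,\delta)=w$ for some $x\in E\cap\delta$.

Otherwise $\delta$ belongs to the set
$$E'=\{x'\in E: d(x,x')\neq w\text{ for all }x\in E\cap x'\}$$
which is in $M$. A bounded subset of $\theta$ that lies in $M$ is contained in $\delta$, so $E'$ is unbounded. But $d$ omits the value $w$ on the increasing pairs from $E'$.\hfill$\dag_{\text{Claim}}$\\

We choose $x_{i,w}<\delta$ by recursion on $i<\nu$. Let $A_i=\{x_{j,w}:j<i,\ w\in W\}$. Let $E_i$ be the set of $x<\theta$ that lie above every member of $A_i$ and satisfy
$$d(a,x)=d(a,\delta)\qquad\text{and}\qquad c(a_1,\dots,a_{n-1},x)=c(a_1,\dots,a_{n-1},\delta)$$
for all $a,a_1,\dots,a_{n-1}\in A_i$. The set $A_i$ and the two functions on the right-hand sides are subsets of $M$ of size at most $\nu$, so they belong to $M$. Thus $E_i\in M$, and clearly $\delta\in E_i$. For each $w\in W$, the Claim gives $x_{i,w}\in E_i\cap\delta$ with $d(x_{i,w},\delta)=w$.

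These ordinals satisfy (1) for all $i<j<\nu$. For $i_1<\dots<i_n<\nu$, they also satisfy
$$c(x_{i_1,w_1},\dots,x_{i_n,w_n})=c(x_{i_1,w_1},\dots,x_{i_{n-1},w_{n-1}},\delta)$$
Color $\{i_1,\dots,i_{n-1}\}$ by the right-hand side, viewed as a function of $(w_1,\dots,w_{n-1})$. This uses at most $2^\tau$ colors, and $\nu=\beth_{n-2}(2^\tau)^+$. By Fact \ref{er-fact}, there is a homogeneous set of order type $\omega$. Keep only these indices, and let $c'$ be their common color.\hfill\dag\\

Iterating the lemma gives the reduction.

\begin{theorem}\label{tri-thm}
Let $m<\omega$, let $\tau$ be infinite, and let $Y_0,\dots,Y_m$ and $C$ be nonempty sets of size less than $\beth_\omega(\tau)$. There are a well-ordered set $V$ of size less than $\beth_\omega(\tau)$ and a function $\rho:V^{m+1}\to Y_m\times\dots\times Y_0$ with the following property.

For every $c:V^{m+1}\to C$, there is a triangular coloring $c^*$ such that, for every sequence $\bz$ from $Z_m$, there is a sequence $\seq{v_n:n<\omega}$ from $V$ satisfying
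\begin{align*}
\rho(v_{n_m},\dots,v_{n_0})&=\left(z_{n_m}(m),\dots,z_{n_0}(0)\right)\\
c(v_{n_m},\dots,v_{n_0})&=c^*\left(\bz[n_m,\dots,n_0]\right)
\end{align*}
for all $n_m<\dots<n_0$. If $m\geq1$, then $\seq{v_n:n<\omega}$ can be taken strictly increasing.
\end{theorem}

{\bf Proof:} We use induction on $m$. For $m=0$, take $V=Y_0$, $\rho$ the identity, and $c^*=c$.

Let $m\geq1$, and let $C'$ be the set of functions from $Y_0^{m+1}$ to $C$. The induction hypothesis, applied to $Y_1,\dots,Y_m$ and $C'$, gives a set $W$ and a function $\rho':W^m\to Y_m\times\dots\times Y_1$. Lemma \ref{step-lem}, applied to $n=m+1$, $W$, and $C'$, gives $\theta$ and $d$. All of these sets have size less than $\beth_\omega(\tau)$. Order $V=\theta\times Y_0$ lexicographically, and set
$$\rho\left((x_m,y_m),\dots,(x_0,y_0)\right)=\rho'\left(d(x_m,x_0),\dots,d(x_1,x_0)\right){}^\frown y_0$$

Given $c:V^{m+1}\to C$, define $\tilde c:\theta^{m+1}\to C'$ by
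$$\tilde c(x_m,\dots,x_0)(y_m,\dots,y_0)=c\left((x_m,y_m),\dots,(x_0,y_0)\right)$$
The lemma turns $\tilde c$ into a function $c':W^m\to C'$ and ordinals $x_{i,w}$. The induction hypothesis turns $c'$ into a triangular coloring $c''$ for $Y_1,\dots,Y_m$. Write $z^-$ for $z$ with its coordinate $z(0)$ deleted. For $z_t\in Z_t$, set
$$c^*(z_m,\dots,z_0)=c''(z_m^-,\dots,z_1^-)\left(z_m(0),\dots,z_0(0)\right)$$

Now let $\bz$ be a sequence from $Z_m$. The induction hypothesis gives a sequence $\seq{w_n:n<\omega}$ from $W$ corresponding to $\seq{z_n^-:n<\omega}$. Put $v_n=(x_{n,w_n},z_n(0))$. Item (1) of Lemma \ref{step-lem} shows that this sequence is increasing and gives the equation for $\rho$. Item (2) gives the equation for $c$.\hfill\dag\\

Every point in the domain of $c^*$ has the form $\bz[0,1,\dots,m]$ for some $\bz$. So every value of $c^*$ is a value of $c$.

\section{Boolean-Valued Limits and the Main Theorem}\label{main-sec}

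\begin{hyp}\label{main-hyp}
From here to the end of Section \ref{triple-ssec}, $m\geq1$ and $\kappa$ is an infinite cardinal with $2^\kappa\geq\kappa^{+2m}$.
\end{hyp}

Set $\lambda_t=\kappa^{+2t}$ for $t\leq m$, and use Definition \ref{tri-def} with $Y_t=\lambda_t$. In particular, $Z_0=\kappa$. Set $\Lambda=\lambda_1\times\dots\times\lambda_m$, and write $\alpha(s)$ for the coordinate of $\alpha\in\Lambda$ in $\lambda_s$. Let $\bB$ be the Cohen algebra on $\Lambda$.

Since $|\Lambda|\leq2^\kappa$, Fact \ref{ind-fact} gives an independent family $\seq{P_\alpha:\alpha\in\Lambda}$ of distinct subsets of $\kappa$. This is the only use of the inequality in Hypothesis \ref{main-hyp}. For a condition $\sigma$, set
$$P_\sigma=\{y<\kappa:\text{for all }\alpha\in\dom(\sigma),\ y\in P_\alpha\iff\sigma(\alpha)=1\}$$

\begin{defin}\label{stem-def}\
\begin{enumerate}
\item For $t\leq m$, a \emph{stem of level $t$} is an element of $Z_m\times\dots\times Z_{t+1}$. The only stem of level $m$ is the empty sequence.
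\item The \emph{address} of a stem $e=(z_m,\dots,z_1)$ of level $0$ is $\alpha_e=(z_1(1),\dots,z_m(m))\in\Lambda$.
\item A sequence $\bz$ from $Z_m$ \emph{represents} an $r$-graph $H$ on $\omega$ iff, for all $n_m<\dots<n_0$ and with $e=\bz[n_m,\dots,n_1]$,
$$H(n_m,\dots,n_0)=1\iff z_{n_0}(0)\in P_{\alpha_e}$$
\end{enumerate}
\end{defin}

We need two lemmas. The first provides the limits. In it, $\bB^{\omega\times\kappa}$ is the Boolean algebra of all functions from $\omega\times\kappa$ to $\bB$, with pointwise operations, and $1_X$ is the characteristic function of $X\subseteq\omega\times\kappa$.

\begin{lemma}\label{limit-lem}
There is a homomorphism $\Phi:\bB^{\omega\times\kappa}\to\bB$ such that
\begin{enumerate}
\item $\Phi$ sends the constant function with value $b$ to $b$; and
\item $\Phi\left(1_{(\omega\setminus N)\times P_\sigma}\right)=[\sigma]$ for every condition $\sigma$ and every $N<\omega$.
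\end{enumerate}
\end{lemma}

{\bf Proof:} The algebra $\mathcal{P}$ of sets generated by the $P_\alpha$ is free on these generators. So there is a homomorphism $h:\mathcal{P}\to\bB$ with $h(P_\alpha)=[\alpha\mapsto1]$. Consider the functions $F$ for which there are $N<\omega$, a finite partition of $\kappa$ into sets $A_j\in\mathcal{P}$, and elements $b_j\in\bB$ such that $F(i,y)=b_j$ whenever $i\geq N$ and $y\in A_j$. These functions form a subalgebra. Passing to common refinements shows that
$$F\mapsto\bigvee_j\left(h(A_j)\wedge b_j\right)$$
is a well-defined homomorphism on it. This homomorphism satisfies (1) and (2), and Fact \ref{sik-fact} extends it to $\bB^{\omega\times\kappa}$.\hfill\dag\\

Fix such a $\Phi$. The second lemma separates addresses from supports. Given sequences $\eta^s\in{}^\omega\lambda_s$ for $1\leq s\leq m$, we write
$$z(i,y)=(y,\eta^1_i,\dots,\eta^m_i)\in Z_m\qquad(i<\omega,\ y<\kappa)$$

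\begin{lemma}\label{free-lem}
Suppose that, for each $1\leq s\leq m$ and each stem $e$ of level $s-1$, we are given $S(e)\subseteq\Lambda$ of size at most $\lambda_{s-1}$. Then there are injective sequences $\eta^s\in{}^\omega\lambda_s$ with the following property.

Let $1\leq s\leq m$. Let $i_m<\dots<i_s$ and $j_m<\dots<j_1$ be such that $j_u=i_u$ for all $u>s$, while $j_s\neq i_s$. Then, for all $y_m,\dots,y_s<\kappa$,
$$\left(\eta^1_{j_1},\dots,\eta^m_{j_m}\right)\notin S\left(z(i_m,y_m)^{\leq m},\dots,z(i_s,y_s)^{\leq s}\right)$$
\end{lemma}

{\bf Proof:} We define $\eta^m,\dots,\eta^1$ in this order. Suppose that $\eta^v$ is known for $v>s$. By recursion on $n$, we choose $R_n\subseteq\lambda_s$ of size $\lambda_s$ and $\eta^s_n\in R_n$.

At stage $n$, for $\xi<\lambda_s$, consider the stems $e=(z_m,\dots,z_s)$ such that
\begin{itemize}
\item $z_s(s)=\xi$; and
\item for each $u>s$, there is $i<n$ with $z_u(v)=\eta^v_i$ whenever $s\leq v\leq u$.
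\end{itemize}
The unconstrained coordinates of such a stem lie in $\lambda_0,\dots,\lambda_{s-1}$, so there are at most $\lambda_{s-1}$ of these stems. Let $f_n(\xi)$ be the set of all $\alpha(s)$ with $\alpha\in S(e)$ for one of them. Then $|f_n(\xi)|<\lambda_{s-1}^+<\lambda_s$. By Fact \ref{free-fact}, we can choose $R_n$ of size $\lambda_s$ that is free for $f_n$, with $R_n\subseteq R_{n-1}\setminus\{\eta^s_{n-1}\}$ if $n>0$. Let $\eta^s_n$ be any member of $R_n$.

To check the conclusion, set $n=\min\{i_s,j_s\}$. Then $i_u<n$ for every $u>s$, so the displayed stem is one of those used to define $f_n(\eta^s_{i_s})$. The ordinals $\eta^s_{i_s}$ and $\eta^s_{j_s}$ are distinct members of $R_n$. Hence $\eta^s_{j_s}\notin f_n(\eta^s_{i_s})$.\hfill\dag\\

We can now prove the partition theorem for triangular colorings.

\begin{theorem}\label{core-thm}
Assume that $\kappa^{\aleph_0}=\kappa$. Let $c$ be a triangular coloring with values in some $k<\omega$, and let $H$ be an $r$-graph on $\omega$. Then there are $k_0,k_1<k$ and a sequence $\bz$ that represents $H$ such that
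$$c\left(\bz[n_m,\dots,n_0]\right)=k_{H(n_m,\dots,n_0)}$$
for all $n_m<\dots<n_0$.
\end{theorem}

{\bf Proof:} We first give each stem a Boolean-valued pair of colors. For a stem $e$ of level $0$, a color $j<k$, and a pair $\bk=(k_0,k_1)\in k^2$, set
\begin{align*}
C(e,j)&=\Phi\left(1_{\omega\times\{y\,:\,c(e,y)=j\}}\right)\\
D_0(e,\bk)&=C(e,k_0)|_{\alpha_e=0}\wedge C(e,k_1)|_{\alpha_e=1}
\end{align*}
Then $\alpha_e\notin\supp(D_0(e,\bk))$, and for $\epsilon<2$ we have
\begin{equation}\label{d0-eq}
D_0(e,\bk)\wedge[\alpha_e\mapsto\epsilon]\leq C(e,k_\epsilon)
\end{equation}
For a stem $e$ of level $t\geq1$ and arbitrary sequences $\zeta^u\in{}^\omega\lambda_u$, let $D_t(e,\zeta^1,\dots,\zeta^t,\bk)$ be the image under $\Phi$ of the function
$$(i,y)\mapsto D_{t-1}\left(e{}^\frown\seq{(y,\zeta^1_i,\dots,\zeta^t_i)},\zeta^1,\dots,\zeta^{t-1},\bk\right)$$
There are finitely many pairs $\bk$, and homomorphisms preserve finite joins. So, by induction on $t$, the join of $D_t(e,\zeta^1,\dots,\zeta^t,\bk)$ over all $\bk$ is $1$.

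For a stem $e$ of level $s-1$, let $S(e)$ be the union of the supports of all elements $D_t(e',\zeta^1,\dots,\zeta^t,\bk)$, where $t\leq s-1$, the stem $e'$ has level $t$ and begins with $e$, and the other arguments are arbitrary. Hausdorff's formula gives $\lambda_{s-1}^{\aleph_0}=\lambda_{s-1}$, so there are at most $\lambda_{s-1}$ of these elements. Thus $|S(e)|\leq\lambda_{s-1}$. Let $\eta^1,\dots,\eta^m$ be given by Lemma \ref{free-lem}.

Fix $\bk=(k_0,k_1)$ such that $D_m(\emptyset,\eta^1,\dots,\eta^m,\bk)\neq0$, and abbreviate
$$D(e)=D_t(e,\eta^1,\dots,\eta^t,\bk)$$
for stems $e$ of level $t$. For $t\geq1$, this gives
\begin{equation}\label{dt-eq}
D(e)=\Phi\left((i,y)\mapsto D\left(e{}^\frown\seq{z(i,y)^{\leq t}}\right)\right)
\end{equation}

We will choose, for $n<\omega$,
\begin{itemize}
\item integers $i_0<i_1<\dots$;
\item ordinals $y_n<\kappa$, which determine $z_n=z(i_n,y_n)$; and
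\item conditions $p_n$.
\end{itemize}
Call a stem \emph{$n$-old} iff it has the form $\bz[n_m,\dots,n_{t+1}]$ with all indices below $n$. The empty stem counts as $n$-old for every $n$. Let $\Lambda_n$ be the finite set of addresses of the $n$-old stems of level $0$. We require that
\begin{enumerate}
\item[(a)] $[p_n]\leq D(e)$ for every $n$-old stem $e$;
\item[(b)] $\dom(p_n)\cap\Lambda_n=\emptyset$; and
\item[(c)] if $e=\bz[n_m,\dots,n_1]$ is $n$-old and $\epsilon=H(n_m,\dots,n_1,n)$, then $c(e,y_n)=k_\epsilon$, and $y_n\in P_{\alpha_e}$ iff $\epsilon=1$.
\end{enumerate}

{\bf This is enough:} Requirement (c) says exactly that $\bz$ represents $H$ and has the desired colors.\\

{\bf Construction:} Let $p_0$ be any condition with $[p_0]\leq D(\emptyset)$. Suppose that we have $z_0,\dots,z_{n-1}$ and a condition $p_n$ satisfying (a) and (b). We find $z_n$ and $p_{n+1}$.

The sequences $\eta^s$ are injective, so different tuples $n_m<\dots<n_1<n$ yield different addresses. We can therefore define a condition $\sigma$ with domain $\Lambda_n$ by
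$$\sigma(\alpha_e)=H(n_m,\dots,n_1,n)\qquad\text{for }e=\bz[n_m,\dots,n_1]$$
Let $A$ be the set of $y\in P_\sigma$ such that $c(e,y)=k_{\sigma(\alpha_e)}$ for every $n$-old stem $e$ of level $0$. These are the values of $y_n$ that satisfy (c). Choose $N$ above $i_0,\dots,i_{n-1}$ such that $\eta^1_i\neq\alpha(1)$ whenever $i\geq N$ and $\alpha\in\dom(p_n)$. By Lemma \ref{limit-lem}.(2), requirement (a), and (\ref{d0-eq}),
\begin{equation}\label{a-eq}
\Phi\left(1_{(\omega\setminus N)\times A}\right)\geq[p_n]\wedge[\sigma]
\end{equation}

Define $F\in\bB^{\omega\times\kappa}$ to be $0$ outside $(\omega\setminus N)\times A$. On this set, let
$$F(i,y)=[p_n]\wedge\bigwedge_{t=1}^m\ \bigwedge_{e}D\left(e{}^\frown\seq{z(i,y)^{\leq t}}\right)$$
where $e$ ranges over the $n$-old stems of level $t$. The meet is finite. So (a), (\ref{dt-eq}), and (\ref{a-eq}) give $\Phi(F)\geq[p_n]\wedge[\sigma]$, and this is nonzero by (b). Choose $(i_n,y_n)$ with $b:=F(i_n,y_n)\neq0$. Then $y_n\in A$, so (c) holds. Moreover, $b\leq D(e)$ for every $(n+1)$-old stem $e$.\\

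{\bf Claim:} $\supp(b)\cap\Lambda_{n+1}=\emptyset$.

Let $\alpha\in\Lambda_{n+1}$ be the address of $\bz[n'_m,\dots,n'_1]$, where $n'_1\leq n$. Then $\alpha\notin\dom(p_n)$. This follows from (b) if $n'_1<n$, and from the choice of $N$ if $n'_1=n$.

Each of the other factors of $b$ has the form $D(e')$, where $e'=\bz[n_m,\dots,n_t]$ with $t\geq1$ and $n_t=n$. Suppose first that $n'_s\neq n_s$ for some $s\geq t$, and take the largest such $s$. By Lemma \ref{free-lem}, $\alpha\notin S(\bz[n_m,\dots,n_s])$, and this set contains $\supp(D(e'))$.

Suppose instead that $n'_s=n_s$ for all $s\geq t$. Then $n'_t=n\geq n'_1$, which forces $t=1$. So $e'$ has level $0$ and $\alpha=\alpha_{e'}$. Again $\alpha\notin\supp(D(e'))$.\hfill$\dag_{\text{Claim}}$\\

By Lemma \ref{supp-lem}.(\ref{supp-cond}), there is a condition $p_{n+1}$ with $[p_{n+1}]\leq b$ whose domain misses $\Lambda_{n+1}$. It satisfies (a) and (b) at stage $n+1$.\hfill$\dag_{\text{Theorem \ref{core-thm}}}$\\

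{\bf Proof of Theorem \ref{main-thm} when $\kappa^{\aleph_0}=\kappa$:} Apply Theorem \ref{tri-thm} with $\tau=\kappa$, $Y_t=\lambda_t$, and $C=\omega$ to obtain $V$ and $\rho$. The vertex set of $G$ is $V$. If $v_m<\dots<v_0$ and $\rho(v_m,\dots,v_0)=(\xi_m,\dots,\xi_1,y)$, we make $\{v_m,\dots,v_0\}$ an edge iff
$$y\in P_{(\xi_1,\dots,\xi_m)}$$

Let $H$ be an $r$-graph on $\omega$, and let $c:[V]^r\to k$ with $k<\omega$. Regard $c$ as a function on increasing tuples, and extend it by $0$ to $V^r$. The resulting triangular coloring $c^*$ also has values in $k$. Theorem \ref{core-thm}, applied to $c^*$ and $H$, gives $k_0$, $k_1$, and $\bz$. Theorem \ref{tri-thm} converts $\bz$ into an increasing sequence $\seq{v_n:n<\omega}$.

The equation for $\rho$ shows that $n\mapsto v_n$ preserves edges and non-edges. The equation for $c$ shows that the edges of the image have color $k_1$ and that its non-edges have color $k_0$.\hfill\dag

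\section{Further Results}\label{further-sec}

\subsection{Triple systems}\label{triple-ssec}

The assumption $\kappa^{\aleph_0}=\kappa$ was needed only to count the sequences $\zeta^u$. When $m=2$, these sequences can be avoided. We allow the colors of a triple to depend on its first vertex, and we remove this dependence at the end.

\begin{theorem}\label{triple-thm}
If $m=2$, then Theorem \ref{core-thm} holds without the assumption that $\kappa^{\aleph_0}=\kappa$.
\end{theorem}

{\bf Proof:} Fix a $3$-graph $R$ on $\omega$ with the following extension property: for every finite $X\subseteq\omega$ and every $\mathcal{E}\subseteq[X]^2$, there is $n$ above $X$ such that $\mathcal{E}$ is exactly the set of pairs from $X$ that form an edge with $n$.

Define $C$ and $D_0$ as in the proof of Theorem \ref{core-thm}. For $z\in Z_2$, $\xi<\lambda_1$, and $\bk\in k^2$, set
$$E(z,\xi,\bk)=\Phi\left((i,y)\mapsto D_0\left(\seq{z,(y,\xi)},\bk\right)\right)$$
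Let $S(z,(y,\xi))$ be the union, over all $\bk$, of the supports of $D_0(\seq{z,(y,\xi)},\bk)$ and $E(z,\xi,\bk)$. Let $S(z)=\bigcup_{z'\in Z_1}S(z,z')$. These sets have sizes at most $\aleph_0$ and $\lambda_1$, respectively, so Lemma \ref{free-lem} gives $\eta^1$ and $\eta^2$.

For a sequence from $\bB$, write $\limsup_i b_i=\bigwedge_N\bigvee_{i\geq N}b_i$. This operation preserves finite joins. Also, a nonzero element below $\limsup_i b_i$ meets infinitely many of the $b_i$.

We choose $z_n=z(i_n,y_n)$ with $i_0<i_1<\dots$, conditions $p_n$, and pairs of colors $\bk^n=(k^n_0,k^n_1)$. Define $\Lambda_n$ as before, and set
$$B_n(i)=\bigwedge_{a<n}E(z_a,\eta^1_i,\bk^a)$$
By Lemma \ref{free-lem}, the support of $B_n(i)$ misses $\Lambda_n$ whenever $i$ is above $i_0,\dots,i_{n-1}$. Hence so does the support of $\limsup_iB_n(i)$. We require that
\begin{enumerate}
\item[(a)] $[p_n]\leq\limsup_iB_n(i)$, and $[p_n]\leq D_0(\bz[a,a'],\bk^a)$ for all $a<a'<n$;
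\item[(b)] $\dom(p_n)\cap\Lambda_n=\emptyset$; and
\item[(c)] if $a<a'<n$, $e=\bz[a,a']$, and $\epsilon=R(a,a',n)$, then $c(e,y_n)=k^a_\epsilon$, and $y_n\in P_{\alpha_e}$ iff $\epsilon=1$.
\end{enumerate}

{\bf This is enough:} By (c), $\bz$ represents $R$. Partition $\omega$ into finitely many classes according to the value of $\bk^n$. It suffices to find an increasing copy of $H$ in $R$ that lies in a single class, since the corresponding subsequence of $\bz$ is then as required.

Try to build such a copy in each class, one vertex at a time. If every attempt stops, then each class contains a finite set $X_j$, with a pattern $\mathcal{E}_j\subseteq[X_j]^2$ that no later member of that class realizes. The sets $X_j$ are disjoint. By the extension property, some vertex above all of them realizes every $\mathcal{E}_j$. This vertex lies in none of the classes, a contradiction.\\

{\bf Construction:} Start with $p_0=\emptyset$. At stage $n$, define $\sigma$ on $\Lambda_n$ by $\sigma(\alpha_{\bz[a,a']})=R(a,a',n)$. Let $A$ be the set of values of $y_n$ that satisfy (c). As in (\ref{a-eq}), we have $\Phi(1_{\omega\times A})\geq[p_n]\wedge[\sigma]$.

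By (a), there are infinitely many $i$ with $[p_n]\wedge B_n(i)\neq0$. Let $i_n$ be one that is above $i_0,\dots,i_{n-1}$ and satisfies $\eta^1_{i_n}\neq\alpha(1)$ for all $\alpha\in\dom(p_n)$. The support of $[p_n]\wedge B_n(i_n)$ misses $\Lambda_n$, so this element meets $[\sigma]$. Let $F(i,y)=0$ for $y\notin A$, and for $y\in A$ let
$$F(i,y)=[p_n]\wedge\bigwedge_{a<n}D_0\left(\seq{z_a,(y,\eta^1_{i_n})},\bk^a\right)$$
Then $\Phi(F)\geq[p_n]\wedge B_n(i_n)\wedge[\sigma]\neq0$. Since $F$ does not depend on $i$, we can choose $y_n\in A$ with $b:=F(0,y_n)\neq0$. The proof of the Claim in Theorem \ref{core-thm} shows that $\supp(b)$ misses $\Lambda_{n+1}$.

For each $i$, the elements $E(z_n,\eta^1_i,\bk)$ have join $1$ as $\bk$ varies. Therefore
$$b\leq\limsup_iB_n(i)=\bigvee_{\bk\in k^2}\limsup_i\left(B_n(i)\wedge E(z_n,\eta^1_i,\bk)\right)$$
So we can choose $\bk^n$ such that $b\wedge\limsup_iB_{n+1}(i)\neq0$. The support of this element misses $\Lambda_{n+1}$, and Lemma \ref{supp-lem}.(\ref{supp-cond}) provides $p_{n+1}$ below it.\hfill\dag\\

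{\bf Proof of Theorem \ref{main-thm} when $r=3$:} Repeat the argument at the end of Section \ref{main-sec}, using Theorem \ref{triple-thm} in place of Theorem \ref{core-thm}.\hfill\dag\\

Corollary \ref{main-cor}.(1) is the case $r=3$ and $\kappa=\aleph_0$, and Corollary \ref{main-cor}.(2) is the contrapositive of the case $\kappa^{\aleph_0}=\kappa$.

\subsection{Uncountable graphs}

In Shelah's model, every hypergraph has a host. Our hypothesis behaves differently: it survives the forcing that Hajnal and Komj\'ath use for Fact \ref{indep-fact}.(1). We include a version of their argument to show that it applies over the ground model that we need.

\begin{corollary}\label{sharp-cor}
If ZFC is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item CH holds and $2^{\aleph_1}>\aleph_\omega$;
\item for every $r\geq2$, every countable $r$-graph has a host for every finite number of colors; and
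\item some graph of size $\aleph_1$ has no host for two colors.
\end{enumerate}
\end{corollary}

{\bf Proof:} Start from a model $M$ of (1), and add a Cohen real $g:\omega\to2$ using finite binary sequences. Then (1) still holds, and (2) follows from Theorem \ref{main-thm} with $\kappa=\aleph_1$.

For (3), let $H$ be the bipartite graph with sides $\omega$ and $({}^\omega\omega)^M$ in which $n$ is joined to $f$ iff $g(f(n))=1$. Let $\dot G$ name a graph on an ordinal. Color an edge of $G$ with $g(l)$, where $l$ is least such that $g\upharpoonright l$ forces it to be an edge.

Suppose that some condition forces $\dot\jmath$ to be an induced embedding of $H$ whose edges all have color $\epsilon$. In $M$, the set ${}^\omega\omega$ is not a countable union of pointwise bounded sets. So there are an extension $p$ of this condition and $n<\omega$ such that $p$ decides $\dot\jmath(f)$ for functions $f$ with $f(n)$ arbitrarily large. Extend $p$ to decide $\dot\jmath(n)$, and then to a sequence $q$ of length $f(n)$ for one of these $f$.

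Now $q{}^\frown0$ forces $\{\dot\jmath(n),\dot\jmath(f)\}$ to be a non-edge, while $q{}^\frown1$ forces it to be an edge. Thus $q{}^\frown1{}^\frown(1-\epsilon)$ forces it to be an edge of color $1-\epsilon$, a contradiction.\hfill\dag

\subsection{Questions}

A negative answer to Question \ref{main-q} can occur only in a model satisfying the bound in Corollary \ref{main-cor}.(2). This points to a natural test case.

\begin{question}
In $L$, does every countable $3$-graph have a host for two colors?
\end{question}

Our proof needs the number of colors to be finite, since $\Phi$ need not preserve infinite joins.

\begin{question}
Does a failure of GCH like the one in Theorem \ref{main-thm} give every countable graph a host for $\aleph_0$ colors?
\end{question}

\end{document}
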